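\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\MM}{\mathsf M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{Log-normal decay of fast particles in ballistic annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Particles start from a Poisson process on the line, move at independent constant velocities taken from a finite set, and annihilate in pairs. In 1995, Krapivsky, Redner and Leyvraz predicted that a single fast particle added to the symmetric two-velocity gas survives until time $t$ with probability $\exp(-\mathrm{const}\cdot\ln^2t)$. We prove this prediction, with the exact constant, and show that it persists when fast particles have positive density. Call a velocity dominant if the mean number of its survivors in a large finite system diverges. For every finitely supported velocity law, a particle whose velocity lies outside the convex hull of the dominant ones survives with probability at most $\exp(-c\ln^2t)$. When exactly two velocities are dominant we obtain matching upper and lower bounds. In particular, if $v>1$ and the velocities $\pm1,\pm v$ are equally likely, the density of the faster particles is $\exp\bigl(-(1+o(1))\ln^2t/(4\ln\frac{v+1}{v-1})\bigr)$.
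\end{abstract}

\maketitle

\section{Introduction}

Ballistic annihilation is a model of reaction kinetics in which the reactants fly freely until they meet. It was introduced by Elskens and Frisch~\cite{EF} for two velocities, and by Ben-Naim, Redner and Leyvraz~\cite{BRL} for general velocity laws. The basic question is how fast the density of each species decays. In dimension one, correlations between the remaining particles are strong enough for kinetic equations to give the wrong answer.

With two equally likely velocities, the model is encoded by a simple random walk and the density is of order $t^{-1/2}$. The symmetric model on $\{-1,0,1\}$ was analyzed in the physics literature by Krapivsky, Redner and Leyvraz~\cite{KRL} and by Droz, Rey, Frachebourg and Piasecki~\cite{DRFP}. Haslegrave, Sidoravicius and Tournier~\cite{HST} proved that its static particles survive exactly when their proportion exceeds $1/4$, and obtained the decay rates, which are polynomial or exponential according to the regime.

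A third kind of decay was predicted in~\cite{KRL}. Add to the gas with velocities $\pm1$ one ``impurity'' of velocity $w>1$. It can survive if the particles ahead of it form self-annihilating blocks of geometrically increasing lengths, each of which disappears before the impurity arrives. Keeping only such configurations, Krapivsky, Redner and Leyvraz argued that the survival probability behaves like $\exp(-\mathrm{const}\cdot\ln^2t)$. The same paper studies the gas with four velocities $\pm1,\pm v$, of which the impurity problem is the dilute limit. There the random walk description is lost: fast particles remove slow ones, and a fast particle may be shielded by others traveling ahead of it.

Rigorous results for more than three velocities mostly concern survival in the half-line version of the model, known as the bullet problem. Dygert et al.~\cite{Dy} showed that, for uniform laws on finite sets, a bullet with the second largest speed can survive. Meisel~\cite{Me} showed that infinitely many bullets survive for every finitely supported law. For atomless laws, Broutin and Marckert~\cite{BM} found the distribution of the number of survivors of a finite system. To our knowledge, the log-normal law of~\cite{KRL} has not been proved, and no decay of this kind is known for a species of positive density.

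In this article we prove a log-normal upper bound for every finitely supported velocity law. We also find the exact constant whenever two velocities dominate the system. This covers the impurity problem of~\cite{KRL}, an impurity in the subcritical three-velocity gas, and the four-velocity gas throughout the phase in which only the slow particles dominate.

\section{Definitions and statements}

\subsection{The model}
Let $\cV\subset\R$ be a finite set with $n\ge2$ elements, and let $\mu$ be a probability measure with support $\cV$. Particles start at the points of a Poisson process of unit intensity on $\R$, with independent velocities of law $\mu$. They move at constant velocity, and two particles that meet are both removed. Almost surely no three of the lines that they follow are concurrent. The process is well defined, since there are arbitrarily long empty intervals in both directions.

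For $w\in\R$, let $S_w(t)$ be the probability that an additional particle, started at the origin with velocity $w$, is alive at time $t$. If $w\in\cV$, the density at time $t$ of particles of velocity $w$ is
\[\rho_w(t)=\mu(w)S_w(t).\]

\subsection{Notation}
We identify a particle with its initial position. Its \emph{trajectory} is the segment or half-line that it draws in the space-time half-plane, and its \emph{lifetime} is the time of its annihilation. A \emph{survivor} is a particle of infinite lifetime. A \emph{pair} consists of two particles that annihilate each other, and its \emph{apex} is the space-time point where they do so. The \emph{$u$-ray} from $x$ is $\{(x+u\tau,\tau):\tau\ge0\}$. Thus $S_w(t)$ is the probability that, up to time $t$, the $w$-ray from $0$ meets no trajectory of the original system.

We write $\delta$ for the smallest distance between two elements of $\cV$. We let $V$ be an upper bound on the absolute values of all velocities under consideration, including $w$. The letters $c,C$ denote positive constants, which may depend on $\mu$ and $w$ and may change from line to line.

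Three elementary properties will be used repeatedly.
\begin{itemize}
\item[(P1)] The particles between the two members of a pair annihilate one another, inside the triangle formed by these members and their apex. In particular, two pairs are either nested or side by side.
\item[(P2)] A family of segments and half-lines issued from the particles describes their evolution as soon as the segments are matched two by two at their upper endpoints and there is no other intersection. Hence pairs and survivors can be deleted without affecting the remaining trajectories, and systems with disjoint trajectories can be superposed.
\item[(P3)] Adding one particle to a finite system adds one element to the set of survivors or removes one from it (compare~\cite{BM}). Indeed, the sets of living particles in the two systems differ by one particle at all times: when the extra particle collides, its partner becomes the extra particle of the other system.
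\end{itemize}

\subsection{Dominant velocities}
Let $L$ be an exponential random variable of mean $h$, independent of the particles, and keep only the particles of $(0,L)$. Let $N_u$ be the number of survivors of velocity $u$ in this finite system, and set
\[m_u(h)=1+\EE[N_u].\]

\begin{definition}
A velocity $u\in\cV$ is \emph{dominant} if $m_u(h)\to\infty$ as $h\to\infty$.
\end{definition}

We shall see that $m_u$ is nondecreasing and that at least one velocity is dominant. If $\mu$ is symmetric, so is the set of dominant velocities.

\subsection{Main results and organization of the paper}
The first result needs no assumption on $\mu$ beyond finite support.

\begin{theorem}\label{thm:general}
If $w$ lies outside the convex hull of the dominant velocities, then there is $c>0$ such that $S_w(t)\le\exp(-c\ln^2t)$ for all large $t$.
\end{theorem}

The second gives the exact rate when two velocities are dominant. It does not assume symmetry.

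\begin{theorem}\label{thm:main}
Suppose that there are exactly two dominant velocities $a<b$. For every $w\notin[a,b]$,
\[\lim_{t\to\infty}\frac{\ln S_w(t)}{\ln^2t}=-\frac1{4\,\bigl|\ln\frac{w-a}{w-b}\bigr|}.\]
\end{theorem}

The range of $w$ is optimal: the proof also shows that $S_w(t)\ge c/t$ for $w\in[a,b]$ and $t\ge1$. The hypotheses can be checked in the models discussed above.

\begin{corollary}\label{cor:examples}
For every $w>1$,
\begin{equation}\label{eq:KRL}
S_w(t)=\exp\biggl(-(1+o(1))\frac{\ln^2t}{4\ln\frac{w+1}{w-1}}\biggr)
\end{equation}
whenever $\mu$ is symmetric and one of the following holds:
\begin{enumerate}[a)]
\item $\cV\subset\{-1,0,1\}$ and $\mu(0)<1/4$;
\item $\cV=\{-v,-1,1,v\}$ with $v>1$ and $\mu(v)\le\mu(1)$;
\item $\mu(\{-1,1\})>1-\frac1{2e}$.
\end{enumerate}
Furthermore, if $\mu$ is uniform on any set of at least three velocities, then the densities of the two extreme velocities are at most $\exp(-c\ln^2t)$ for large $t$.
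\end{corollary}

Case a) with $\mu(0)=0$ is the prediction of~\cite{KRL}. Case b) with $w=v$ gives the density of the fast species in the four-velocity gas. When the number of dominant velocities is not two, we only prove the upper bound of Theorem~\ref{thm:general}.

In Section~\ref{sec:law} we show that the variables $N_u$ are independent and geometric, and derive two identities between their parameters. The upper bounds, which are the main difficulty, are proved in Section~\ref{sec:upper}. The point is that only polylogarithmically many pairs with a non-dominant member pass over any given location, so that shielding does not affect the leading order. The lower bound is proved in Section~\ref{sec:lower}, following the strategy proposed in~\cite{KRL}. Corollary~\ref{cor:examples} is proved in Section~\ref{sec:examples}.

\section{Law of the survivors of a finite system}\label{sec:law}

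A \emph{block} is a length $\ell>0$ together with a finite configuration of particles in $(0,\ell)$. Its evolution is always understood in isolation. Let $\MM$ be the measure on blocks under which $\ell$ is distributed according to Lebesgue measure and, given $\ell$, the particles are those of our Poisson process. Encode a block by its gaps and velocities $(g_0,v_1,g_1,\ldots,v_r,g_r)$. On blocks with $r$ particles, $\MM$ is then the product measure
\[\prod_{i=1}^r\mu(v_i)\prod_{i=0}^re^{-g_i}\,dg_i.\]
For a set $E$ of blocks and $s\ge0$, we write $|E|_s=\int_Ee^{-s\ell}\,d\MM$.

Let $\cN$ be the set of blocks with no survivor. Let $\cL_u\subset\cN$ consist of those whose trajectories lie strictly to the left of the $u$-ray from $\ell$. Let $\cR_u\subset\cN$ consist of those whose trajectories lie strictly to the right of the $u$-ray from $0$. Finally, set
\[\cC_u=\cR_u\cap\cL_u\qquad\text{and}\qquad y_u(s)=\mu(u)\,|\cC_u|_s.\]

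\begin{proposition}\label{pro:law}
Let $s>0$. The set $E$ of blocks having exactly $k_u$ survivors of velocity $u$, for each $u\in\cV$, satisfies
\begin{equation}\label{eq:law}
|E|_s=|\cN|_s\prod_{u\in\cV}y_u(s)^{k_u}.
\end{equation}
Moreover $y_u(s)<1$ for all $u$, and
\begin{equation}\label{eq:identities}
|\cN|_s=\frac1s\prod_{u\in\cV}\bigl(1-y_u(s)\bigr)=\frac1{2+s}\prod_{u\in\cV}\bigl(1+y_u(s)\bigr).
\end{equation}
\end{proposition}

The proof splits a block at its survivors into independent pieces, as was done for three velocities in~\cite{HST,HT}. The pieces that lie between survivors of different velocities are handled by the next lemma, an analogue of the Wiener--Hopf factorization of random walks.

\begin{lemma}\label{lem:factor}
For $u\le u'$ and $s>0$, we have $|\cR_u\cap\cL_{u'}|_s\,|\cN|_s=|\cR_u|_s\,|\cL_{u'}|_s$.
\end{lemma}

\begin{proof}
Subtracting $u'$ from all velocities, we may assume $u\le u'=0$. Consider a block of $\cN$ with particles $x_1<\cdots<x_r$, and put $x_{r+1}=\ell$. Call an index $k\in\{0,\ldots,r\}$ \emph{closed} if the first $k$ particles annihilate one another and their trajectories lie in $\{x<x_{k+1}\}$. The index $0$ is closed. Let $k$ be the largest closed index.

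We claim that the other trajectories lie in $\{x\ge x_{k+1}\}$. If not, there is a pair $(x_i,x_j)$, with $k<i<j$, whose apex is to the left of $x_{k+1}$. Choose it with $j$ maximal. By (P1), a pair enclosing it would also have its apex to the left of $x_{k+1}$, so there is no such pair. Hence the first $j$ particles annihilate one another. The trajectories of $x_i,\ldots,x_j$ lie in $\{x\le x_j\}$. Each of $x_{k+1},\ldots,x_{i-1}$ starts below the trajectory of $x_i$ and moves in a straight line, so it cannot reach the abscissa $x_i$ without crossing that trajectory. Therefore $j$ is closed, a contradiction.

The block is thus the concatenation of
\[\omega=(g_0,v_1,\ldots,g_k)\in\cL_0\qquad\text{and}\qquad\sigma=(v_{k+1},g_{k+1},\ldots,v_r,g_r)\in\Sigma.\]
Here $\Sigma$ is the set of possibly empty sequences which, when their first particle is placed at $0$, leave no survivor, stay in $\{x\ge0\}$ and have no closed index other than $0$. Conversely, any $\omega\in\cL_0$ and $\sigma\in\Sigma$ can be concatenated by (P2), and the junction is then the largest closed index. Since $u\le0$, the concatenation belongs to $\cR_u$ if and only if $\omega$ does. The measure $e^{-s\ell}\MM$ has product form. Writing $|\Sigma|_s$ for the corresponding mass of $\Sigma$, we get
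\[|\cN|_s=|\cL_0|_s\,|\Sigma|_s\qquad\text{and}\qquad|\cR_u|_s=|\cR_u\cap\cL_0|_s\,|\Sigma|_s.\]
All these masses are positive and finite, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:law}]
Read from left to right, the survivors of a block have velocities $u_1\le\cdots\le u_k$. If $k\ge1$, they split it into blocks belonging to
\[\cL_{u_1},\quad\cR_{u_1}\cap\cL_{u_2},\quad\ldots,\quad\cR_{u_{k-1}}\cap\cL_{u_k},\quad\cR_{u_k},\]
and by (P2) every choice of such blocks occurs. By Lemma~\ref{lem:factor},
\[|E|_s=|\cN|_s\prod_{i=1}^k\mu(u_i)\frac{|\cL_{u_i}|_s|\cR_{u_i}|_s}{|\cN|_s}.\]
The case $u=u'$ of the lemma turns this into~\eqref{eq:law}.

Summing~\eqref{eq:law} over all $(k_u)$ gives the total mass $1/s$. This proves that $y_u(s)<1$, and the first identity in~\eqref{eq:identities}. The number of survivors has the parity of the number of particles, which is Poisson with mean $\ell$. Summing with the sign $(-1)^{\sum k_u}$ therefore gives $\int_0^\infty e^{-s\ell}e^{-2\ell}\,d\ell=1/(2+s)$, which is the second identity.
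\end{proof}

We record some consequences. The variables $N_u$ are independent and geometric, and
\[m_u(h)=\frac1{1-y_u(1/h)}.\]
Thus $m_u$ is nondecreasing, $y_u(0)\le1$, and $u$ is dominant if and only if $y_u(0)=1$. Since $1-y_u$ is concave and nonnegative,
\begin{equation}\label{eq:doubling}
m_u(\theta h)\le\theta\,m_u(h)\qquad\text{for }\theta\ge1.
\end{equation}
By~\eqref{eq:identities}, we have $\frac12\le|\cN|_0\le2^{n-1}$ and
\begin{equation}\label{eq:product}
\prod_{u\in\cV}m_u(h)=\frac h{|\cN|_{1/h}}\sim\frac h{|\cN|_0}\qquad\text{as }h\to\infty.
\end{equation}
In particular, some velocity is dominant. Finally, letting $s\to0$ in~\eqref{eq:law} shows that the set $\cF_K$ of blocks with at most $K$ survivors has finite mass:
\begin{equation}\label{eq:few}
\MM(\cF_K)\le2^{n-1}(K+1)^n.
\end{equation}

\section{Trains and arches -- Proof of the upper bounds}\label{sec:upper}

We return to the system on the whole line. A \emph{$u$-train} is an increasing sequence of particles of velocity $u$ such that the block between any two successive ones belongs to $\cC_u$.

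\begin{lemma}\label{lem:train}
Let $u\in\cV$, and let $I$ be a bounded interval.
\begin{enumerate}[a)]
\item If $|I|\le\delta\tau/2$, then the particles of $I$ with velocity $u$ and lifetime at least $\tau$ form a $u$-train.
\item For $s\ge0$, the probability that $I$ contains a $u$-train of more than $k$ particles is at most $|I|\,e^{s|I|}\,y_u(s)^k$.
\item If $u$ is not dominant, then $\rho_u(\tau)\le C\tau^{-1}\ln\tau$ for $\tau\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Consider two successive such particles. A particle between them with velocity other than $u$ would hit one of them by time $\tau/2$, so it dies earlier. A particle between them with velocity $u$ dies before time $\tau$ by assumption. Hence the particles in between annihilate one another, within the strip bounded by the two $u$-rays. By (P2) they form a block of $\cC_u$.

b) Give to each train the weight $e^{-sD}$, where $D$ is the distance between its ends. By the Mecke formula~\cite[Chapter 4]{LP}, the expected total weight of the $u$-trains of $k+1$ particles starting in $I$ is $|I|\mu(u)y_u(s)^k$. A train contained in $I$ has weight at least $e^{-s|I|}$.

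c) Take $|I|=\delta\tau/2$. By a) and b),
\[|I|\,\rho_u(\tau)\le\sum_{k\ge0}\min\bigl(1,|I|\,y_u(0)^k\bigr)\le C\ln\tau.\qedhere\]
\end{proof}

Both upper bounds follow from the next estimate. For a nonempty set $\cA\subset\cV$, let
\[\eps_\cA(h)=\frac1h+\max_{\substack{u,u'\in\cA\\u\ne u'}}\ \frac1{\max\bigl(m_u(h),m_{u'}(h)\bigr)},\]
where the second term is $0$ if $\cA$ has a single element.

\begin{proposition}\label{pro:key}
Let $\cA\subset\cV$ be nonempty, with minimum $a$ and maximum $b$. Let $w>b$ and $\lambda=\frac{w-a}{w-b}$. Let $t\ge3$, $\eta\in(0,1]$, $X_1\ge1$ and $X_{j+1}=(1+\eta)\lambda X_j$. Let $J\ge1$ satisfy $X_{J+1}\le(w-b)t$, and let $M\ge1$ satisfy $m_u(X_{J+1})\le M$ for all $u\notin\cA$. Then
\[S_w(t)\le Ct\,e^{-\ln^3t}+\prod_{j=1}^J\Bigl(C\,(M\ln^4t)^n\,\eps_\cA(\eta X_j)\Bigr),\]
where $C$ depends only on $\mu$ and $w$.
\end{proposition}

\begin{proof}
Write $X=X_{J+1}$. Call a particle \emph{scarce} if its velocity is not in $\cA$, and call a pair an \emph{arch} if neither of its members is scarce. Let $H$ be the event that the $w$-ray from $0$ meets no trajectory up to time $t$.

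\smallskip
\textit{Step 1: few scarce particles matter at a given location.}
Say that a particle $z$ \emph{reaches} $x\in\R$ if its lifetime is at least $|z-x|/(2V)$. If $x$ lies between the two members of a pair, then both of them reach $x$.

Let $I=[-C_0X,C_0X]$ with $C_0=1+2V/(w-b)$, and let $k=\lceil M\ln^3t\rceil$. Let $G$ be the event that $I$ contains no $u$-train of more than $k$ particles with $u\notin\cA$, and no interval of length one with more than $k$ particles. By Lemma~\ref{lem:train} b) with $s=1/X$,
\[\PP(G^c)\le n|I|\,e^{2C_0}e^{-k/M}+\frac{|I|}{k!}\le Ct\,e^{-\ln^3t}.\]

Assume $G$, and let $x\in[0,X]$. The particles at distance in $(2^i,2^{i+1}]$ from $x$ that reach $x$ have lifetime at least $2^i/(2V)$. This range of positions is covered by $2\lceil4V/\delta\rceil$ intervals of length $\delta2^i/(4V)$. By Lemma~\ref{lem:train} a), each of these intervals contains at most $nk$ scarce particles of $I$ that reach $x$. Only $C\ln t$ values of $i\ge0$ are needed to cover $I$, and there are at most $2k$ particles of $I$ within distance one of $x$. Hence there is an integer $K\le CM\ln^4t$ such that, on $G$, every $x\in[0,X]$ is reached by at most $K/2$ scarce particles of $I$.

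\smallskip
\textit{Step 2: consequences of survival.}
Assume $H$. A particle $z\in(0,X)$ of velocity $u\in\cA$ dies before time $z/(w-u)\le X/(w-b)\le t$, since otherwise it would meet the $w$-ray. Its partner therefore belongs to $I$. The partner is also positive, since it cannot cross the ray before time $t$. If $z$ is the left member of an arch $(z,z')$, with velocities $u>u'$, then $\frac{z'-z}{u-u'}<\frac z{w-u}$, so that
\begin{equation}\label{eq:ratio}
z'<\frac{w-u'}{w-u}\,z\le\lambda z.
\end{equation}

\smallskip
\textit{Step 3: decomposition into blocks.}
Let $r_1,\ldots,r_J$ be independent of each other and of the particles, with $r_j$ uniform on $[X_j,(1+\eta)X_j]$. Assume $G\cap H$. Let $(z_j,z_j')$ be the outermost arch such that $0<z_j<r_j<z_j'$. If there is none, put $z_j=z_j'=r_j$. Also put $z_0'=0$. Since $r_{j+1}\ge\lambda r_j$, it follows from~\eqref{eq:ratio} that no arch with positive members encloses two of the points $r_j$. Consequently, almost surely,
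\[0<z_1\le z_1'<z_2\le z_2'<\cdots<z_J\le z_J'\le X.\]

We claim that the block on $(z_{j-1}',z_j)$ belongs to $\cF_K$. Call a particle of this interval exceptional if, in the infinite system, it is not annihilated by another particle of the interval. No arch has exactly one member in the interval: this follows from Step 2, (P1) and the choice of outermost arches. Every particle of the interval that is not scarce dies, again by Step 2. An exceptional particle is therefore scarce or has a scarce partner. In both cases, this scarce particle belongs to $I$ and reaches an endpoint of the interval. By Step 1 there are at most $K$ exceptional particles. Without them the block has no survivor, by (P2). Putting them back one at a time and using (P3) proves the claim.

If $(z_j,z'_j)$ is an arch with velocities $u>u'$, then by (P1) the block on $(z_j,z_j')$ belongs to $\cC_u\cap\cC_{u'}$.

\smallskip
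\textit{Step 4: counting decompositions.}
We bound $\PP(G\cap H)$ by the expected number of sequences $(z_j,z_j')_{j\le J}$, ordered as above, with the following properties for each $j$:
\begin{itemize}
\item the block on $(z'_{j-1},z_j)$ belongs to $\cF_K$;
\item either $z_j=z_j'=r_j$, or $z_j<r_j<z_j'$ are particles with velocities $u>u'$ in $\cA$ that enclose a block of $\cC_u\cap\cC_{u'}$.
\end{itemize}
These conditions concern isolated blocks on disjoint intervals. Put $h_j=\eta X_j$. The density of $r_j$ is at most $1/h_j$, and $r_j$ falls in a given interval of length $\ell$ with probability at most $\min(1,\ell/h_j)$. Apply the Mecke formula and integrate over the lengths of the successive blocks. This gives
\[\PP(G\cap H)\le\prod_{j=1}^J\MM(\cF_K)\biggl(\frac1{h_j}+\sum_{\substack{u,u'\in\cA\\u>u'}}\mu(u)\mu(u')\int_{\cC_u\cap\cC_{u'}}\min\Bigl(1,\frac\ell{h_j}\Bigr)\,d\MM\biggr).\]
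Since $\min(1,x)\le2(1-e^{-x})$ for $x\ge0$, and $y_u(0)\le1$,
\[\mu(u)\int_{\cC_u}\min(1,\ell/h)\,d\MM\le2\bigl(y_u(0)-y_u(1/h)\bigr)\le\frac2{m_u(h)}.\]
The same holds for $u'$. The $j$th parenthesis is thus at most $C\eps_\cA(h_j)$, and we conclude by~\eqref{eq:few}.
\end{proof}

By reflection of the line, we assume from now on that $w$ is larger than all dominant velocities.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Take $\cA=\{a,b\}$. The other functions $m_u$ are bounded, so $M$ can be taken constant. By~\eqref{eq:product} we have $m_a(h)m_b(h)\ge ch$, hence $\eps_\cA(h)\le Ch^{-1/2}$ for $h\ge1$. Choose $\eta=1/\ln t$ and $X_1=\ln t$, and take $J$ as large as allowed. Then $\eta X_j\ge\lambda^{j-1}$ and $J=\ln t/\ln\lambda+O(\ln\ln t)$. The logarithm of the product in Proposition~\ref{pro:key} is at most
\[-\frac{\ln\lambda}2\sum_{j=1}^J(j-1)+O(J\ln\ln t)=-\frac{\ln^2t}{4\ln\lambda}+O(\ln t\,\ln\ln t).\]
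The term $Cte^{-\ln^3t}$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We let the set $\cA$ depend on $t$. Define $e_u\ge0$ by $m_u(\sqrt t)=t^{e_u}$. By~\eqref{eq:product}, $\sum_ue_u=\frac12+o(1)$. The $n+1$ intervals $[\gamma/(4n),\gamma)$ with $\gamma=(4n)^{-i}$, $1\le i\le n+1$, are disjoint. Choose $\gamma$ so that the corresponding interval contains no $e_u$, and let $\cA=\{u:e_u\ge\gamma\}$. For large $t$, this set is nonempty and contains only dominant velocities. In particular $w>\max\cA$.

Take $\eta=1$ and $X_1=\sqrt t$, and let $J$ be maximal such that $X_{J+1}\le t^{1/2+\gamma/(4n)}$. There are finitely many possibilities for $\gamma$ and $\cA$, so $J\ge c\ln t$. By~\eqref{eq:doubling}, we may take $M=t^{\gamma/(2n)}$. Moreover $\eps_\cA(X_j)\le2t^{-\gamma}$ for all $j$. Each factor of the product in Proposition~\ref{pro:key} is therefore at most $Ct^{-\gamma/2}\ln^{4n}t$, which is less than $t^{-\gamma/3}$ for large $t$. The theorem follows.
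\end{proof}

\section{Length of arches -- Proof of the lower bound}\label{sec:lower}

In this section there are exactly two dominant velocities $a<b$, and an arch is a pair with velocities $b$ and $a$. Let $\nu(x)$ be the mean number, per unit length, of arches whose members are at distance greater than $x$. We need to know that arches occur with polynomial frequency in every range of lengths $[x,(1+\eta)x]$.

\begin{proposition}\label{pro:tail}
There is $\kappa\in(0,\infty)$ such that $\nu(x)\sim\kappa/\sqrt{\pi x}$ as $x\to\infty$.
\end{proposition}

\begin{proof}
We compare the infinite system with the isolated block on $(0,\ell)$. Lifetimes and partners refer to the infinite system.

Call a particle \emph{mixed} if it or its partner has a non-dominant velocity. Call a particle of $(0,\ell)$ \emph{free} if it is not mixed and has no partner in $(0,\ell)$. A free particle $x$ of velocity $a$ either survives or forms an arch with a negative particle, so its lifetime exceeds $x/(b-a)$. Likewise, a free particle $x$ of velocity $b$ has lifetime greater than $(\ell-x)/(b-a)$.

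Let $Z$ be the number of mixed particles $z\in(0,\ell)$ with lifetime at least $\min(z,\ell-z)/(4V)$. They include all mixed particles of $(0,\ell)$ that have no partner in $(0,\ell)$. At any time, the density of mixed particles is at most twice that of non-dominant particles. Lemma~\ref{lem:train} c) thus gives
\[\EE[Z]\le C\ln^2(2+\ell).\]
Delete these $Z$ particles and their partners from the block. What remains consists of arches, mixed pairs and the free particles.

We claim that the survivors of this reduced block are exactly the free particles. By (P2), it suffices to check that their rays meet neither each other nor the trajectory of a remaining pair. If the rays of two free particles $x'<x$ met, they would do so at time $(x-x')/(b-a)$. Both particles would live beyond that time, which is impossible.

Now let $x$ be free with velocity $a$. Its ray can only meet another trajectory at a time $\tau>x/(b-a)$, when its position is $x+a\tau<b\tau$. An arch contained in $(0,\ell)$ stays to the right of the $b$-ray from $0$, so it is not met. If a mixed particle $z$ were met, we would have $z\le x+2V\tau\le4V\tau$, and $z$ would have been deleted. Free particles of velocity $b$ are treated symmetrically. This proves the claim.

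By (P3), for $u\in\{a,b\}$, the number of survivors of velocity $u$ in the full block differs by at most $2Z$ from the number of free particles of velocity $u$. By stationarity, the latter has mean $\theta_u\ell+\int_0^\ell\nu(x)\,dx$, where $\theta_u$ is the density of survivors of velocity $u$ in the infinite system. Averaging over an exponential length of mean $h$, we obtain
\begin{equation}\label{eq:balance}
m_u(h)=\theta_uh+\int_0^\infty e^{-x/h}\nu(x)\,dx+O(\ln^2h),\qquad u\in\{a,b\}.
\end{equation}

By~\eqref{eq:product}, $m_a(h)m_b(h)\sim\kappa^2h$ for some $\kappa\in(0,\infty)$. Both factors diverge, so both are $o(h)$, and $\theta_a=\theta_b=0$. Then~\eqref{eq:balance} gives $m_a(h)-m_b(h)=O(\ln^2h)$. Hence both factors are equivalent to $\kappa\sqrt h$, and
\[\int_0^\infty e^{-x/h}\nu(x)\,dx\sim\kappa\sqrt h.\]
For a nonincreasing function $\nu$, this is equivalent to $\nu(x)\sim\kappa/\sqrt{\pi x}$, by Karamata's Tauberian theorem for monotone densities~\cite[Section XIII.5]{Fe}.
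\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Recall that $w>b$ and $\lambda=\frac{w-a}{w-b}$. Say that two particles $z<z'$ form an \emph{isolated arch} if they form an arch in the system restricted to $[z,z']$. By (P1) and (P2), every arch is an isolated arch. Isolated arches on disjoint intervals occupy disjoint triangles, so they can be superposed. If $z>0$ and $z'<\lambda z$, the triangle lies strictly to the right of the $w$-ray from $0$, by the computation leading to~\eqref{eq:ratio}.

Fix $\beta\in(1,\lambda)$. By Proposition~\ref{pro:tail}, there are $x_0\ge1$ and $c_0\in(0,1]$ such that
\[\nu\bigl((\beta-1)x\bigr)-\nu\bigl((\lambda-1)x\bigr)\ge c_0x^{-1/2}\qquad\text{for }x\ge x_0.\]
A \emph{step} from $x\ge x_0$ succeeds if the first particle $z>x$ belongs to an isolated arch $(z,z')$ with
\[(\beta-1)x<z'-z\le(\lambda-1)x.\]
The step then leads to the smallest such $z'$, which satisfies $\beta x<z'<\lambda z$. The particles to the right of $z$ form a fresh Poisson process, so the Mecke formula shows that the step succeeds with probability at least $c_0x^{-1/2}$. Its endpoint is a stopping time for the Poisson process read from left to right, so steps can be iterated.

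Let $R=2Vt$, with $t$ large, and let $i_0=\lceil\ln(R/x_0)/\ln\beta\rceil$. Let $f(x)$ be the probability that successive successful steps from $x$ lead to $[R,\infty)$, with $f(x)=1$ for $x\ge R$. For $0\le i\le i_0$ and $x\ge\max(x_0,R\beta^{-i})$, we have
\[f(x)\ge\prod_{j=0}^{i-1}c_0\,(R\beta^{-j})^{-1/2}.\]
This follows by induction on $i$: all factors are at most $1$, and a successful step from $[R\beta^{-i},R\beta^{-i+1})$ ends beyond $R\beta^{-i+1}$. Taking $i=i_0$ gives
\[\ln f(x_0)\ge-\frac{\ln^2t}{4\ln\beta}-O(\ln t).\]

Consider the following three independent events:
\begin{itemize}
\item there is no particle in $(0,x_0]$;
\item successful steps lead from $x_0$ to $[R,\infty)$;
\item the last negative particle is the right member of an isolated arch of length greater than $R$.
\end{itemize}
The third has probability at least $\nu(R)$, and its triangle lies to the left of the $w$-ray from $0$. When all three occur, the configuration on $[-R,R]$ agrees with a finite configuration whose trajectories avoid this ray. Particles outside $[-R,R]$ have no influence on the ray before time $t$. Therefore
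\[S_w(t)\ge e^{-x_0}f(x_0)\,\nu(R),\]
and $\liminf_{t\to\infty}\ln S_w(t)/\ln^2t\ge-1/(4\ln\beta)$. Letting $\beta$ increase to $\lambda$ completes the proof.
\end{proof}

If instead $w\in[a,b]$, a single isolated arch of length greater than $R$ on each side of the origin protects the ray. This gives $S_w(t)\ge\nu(R)^2\ge c/t$, as announced after Theorem~\ref{thm:main}.

\section{Identification of the dominant velocities}\label{sec:examples}

The following criterion is in the spirit of the survival of the second fastest bullet, proved in~\cite{Dy}.

\begin{lemma}\label{lem:extreme}
Suppose $n\ge3$, and let $u_1<u_2<u_3$ be the three smallest velocities. If $\mu(u_1)\le\mu(u_2)$, then $u_1$ is not dominant. The symmetric statement holds for the largest velocity.
\end{lemma}

\begin{proof}
The left member of a pair has velocity at least $u_2$, so $\cR_{u_2}=\cN$. Also $\cL_{u_1}\subset\cL_{u_2}$. Hence $\cC_{u_1}\subset\cC_{u_2}$. The difference has positive measure, since it contains the blocks $(g_0,u_3,g_1,u_2,g_2)$ for which $g_2/g_1$ is small enough. Therefore $y_{u_1}(0)<y_{u_2}(0)\le1$.
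\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
The statement about uniform laws follows from Lemma~\ref{lem:extreme} and Theorem~\ref{thm:general}. In cases a) to c), the set of dominant velocities is symmetric and nonempty. To obtain~\eqref{eq:KRL} from Theorem~\ref{thm:main}, it thus suffices to show that no velocity other than $\pm1$ is dominant. In case b), this is Lemma~\ref{lem:extreme}.

For the other two cases, let $\cV'=\cV\setminus\{-1,1\}$. Since $\cC_u\subset\cN$ and $y_{\pm1}\le1$, the second identity in~\eqref{eq:identities} gives
\[y_u(s)\le2\mu(u)\prod_{u'\in\cV'}\bigl(1+y_{u'}(s)\bigr)\qquad\text{for }u\in\cV'\text{ and }s\ge0.\]
In case a), there is nothing to prove if $\mu(0)=0$. Otherwise $y_0(0)\le2\mu(0)(1+y_0(0))$, which rules out $y_0(0)=1$ because $\mu(0)<1/4$.

In case c), let $Y(s)=\sum_{u\in\cV'}y_u(s)$. Then $Y(s)\le2\mu(\cV')e^{Y(s)}$. Since $2e\mu(\cV')<1$, the function $Y$ never takes the value $1$. It is continuous on $[0,\infty)$ and tends to $0$ at infinity. Hence $Y(0)<1$, and no velocity of $\cV'$ is dominant.
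\end{proof}

\begin{thebibliography}{99}

\bibitem{BRL} E.~Ben-Naim, S.~Redner and F.~Leyvraz, \emph{Decay kinetics of ballistic annihilation}, Phys. Rev. Lett. 70 (1993).

\bibitem{BM} N.~Broutin and J.-F.~Marckert, \emph{The combinatorics of the colliding bullets}, Random Structures Algorithms 56 (2020). arXiv:1709.00789.

\bibitem{DRFP} M.~Droz, P.-A.~Rey, L.~Frachebourg and J.~Piasecki, \emph{Ballistic-annihilation kinetics for a multivelocity one-dimensional ideal gas}, Phys. Rev. E 51 (1995).

\bibitem{Dy} B.~Dygert, C.~Kinzel, M.~Junge, A.~Raymond, E.~Slivken and J.~Zhu, \emph{The bullet problem with discrete speeds}, Electron. Commun. Probab. 24 (2019), no.~27.

\bibitem{EF} Y.~Elskens and H.~L.~Frisch, \emph{Annihilation kinetics in the one-dimensional ideal gas}, Phys. Rev. A 31 (1985).

\bibitem{Fe} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd ed., Wiley, 1971.

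\bibitem{HST} J.~Haslegrave, V.~Sidoravicius and L.~Tournier, \emph{Three-speed ballistic annihilation: phase transition and universality}, Selecta Math. 27 (2021). arXiv:1811.08709.

\bibitem{HT} J.~Haslegrave and L.~Tournier, \emph{Combinatorial universality in three-speed ballistic annihilation}. arXiv:2004.09119.

\bibitem{KRL} P.~L.~Krapivsky, S.~Redner and F.~Leyvraz, \emph{Ballistic annihilation kinetics: the case of discrete velocity distributions}, Phys. Rev. E 51 (1995).

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{Me} J.~Meisel, \emph{The critical velocity of the bullet process appears pathwise}. arXiv:2501.14219.

\end{thebibliography}

\end{document}
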